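\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\cA}{\mathcal{A}}
\begin{document}

\begin{center}
{\large\bf Twisted type IIA compactifications: Kasner-like beginning\\
and eternal acceleration in a spatially flat universe}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct two families of anisotropic solutions of source-free type IIA supergravity whose four dimensional Einstein frame metric has flat spatial sections and, from some time on, accelerates forever in all three directions. The internal space is compact, and its shape varies in a bounded way along the large directions. The first family uses only the fields of the SD2 brane. All its expanding members accelerate forever, with an acceleration parameter asymptotic to $3/(32N^3)$ after $N$ e-folds, and any three positive Kasner exponents of unit sum can be prescribed at the big bang. The second family is a flux compactification on $T^6$. An open set of its members begins with positive Kasner exponents and ends in eternal acceleration at weak string coupling, large volume and growing scale separation. Earlier eternally accelerating compactifications of supergravity required an open universe.
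\end{abstract}

\noindent{\it 1. Introduction} : The no-go theorem for accelerated expansion in supergravity \cite{nogo} does not apply when the internal space depends on time. Townsend and Wohlfarth \cite{TW} used this to obtain a period of acceleration from a hyperbolic compactification, and space-like branes behave in the same way \cite{Sbrane}. Nayek and Roy \cite{NR} extended the construction to an anisotropic SD2 brane. Their four dimensional universe has flat spatial sections and can begin as a Kasner-like space-time with three positive exponents. For a sample choice of parameters they showed graphically that all three directions accelerate, but only for a short time.

Longer acceleration has been found in open universes. Following \cite{Chen}, Andersson and Heinzle \cite{AH} proved that it can be eternal when both the external and the internal space are negatively curved. Many open type IIA cosmologies were then studied in \cite{MT1,ATW,MT2}. For a potential $e^{-\gamma\psi}$ with $\gamma^2>2$, an open universe tends to a state of zero acceleration. If $\gamma^2\le 8/3$ it can do so while accelerating. If $\gamma^2>8/3$ the approach is a spiral, and acceleration alternates with deceleration \cite{ATW}. The scale separated flux compactifications of \cite{ACV} all have $\gamma^2>8/3$. For flat spatial sections the strong energy condition alone allows late time acceleration \cite{RT}, but Tonioni \cite{Ton} recently noted that no eternally accelerating example is known in a classical supergravity obeying that condition.

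Here we give such examples, using two ingredients. The first is a Scherk--Schwarz twist \cite{SS} of an internal torus along the three {\it large} directions. Its gradient energy redshifts like spatial curvature, although the four dimensional metric is spatially flat. That matter can imitate curvature is an old idea \cite{Kolb}, and so is the use of scalars linear in the coordinates \cite{linear}. By itself the twist would only give a spiral, because our models have $\gamma^2=6$ and $64/11$. The second ingredient is a modulus that relaxes so slowly that its second order effect outweighs the spiral. We show that this effect has the sign of acceleration.

Let $a_i(\eta)$ be the three Einstein frame scale factors, $\eta$ the cosmic time and $H$ the mean Hubble rate. We prove the following for the two families defined in section 2.

\begin{itemize}
\item[(I)] In the first family only the metric, the dilaton and the six-form of the SD2 brane are excited. {\it Every} expanding solution satisfies
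\begin{equation}\label{main}
\frac{1}{a_iH^2}\frac{d^2a_i}{d\eta^2}=\frac{3+o(1)}{32\,(\ln\eta)^3}\qquad(\eta\to\infty,\quad i=1,2,3).
\end{equation}
All solutions outside a hypersurface of initial data begin in a Kasner-like regime. Every triple of exponents with $\sum p_i=1$ and $\sum p_i^2<1$ occurs.

\item[(II)] In the second family the internal space is $T^6$. A non-empty open set of solutions begins in a Kasner-like regime with all $p_i>0$, expands in all directions at all times, and accelerates in all directions from some time on. The string coupling tends to a constant that can be made arbitrarily small, all internal radii grow, and the ratio of the Kaluza--Klein length to the Hubble length falls as $\eta^{-1/4}$.
\end{itemize}
Both statements include isotropic solutions, whose four dimensional metric is exactly flat FLRW. Throughout, ``eternal'' means eternal to the future.

Section 2 sets up the ten dimensional solutions. In section 3 we reduce them to four dimensions and prove the statements about late times. Section 4 treats the Kasner-like regime, and section 5 discusses the scope of the results.

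\vspace{.5cm}

\noindent{\it 2. Twisted anisotropic solutions} : In the Einstein frame a type IIA field strength $F_{[p]}$ has kinetic term $-\frac{1}{2\,p!}e^{\kappa\phi}F_{[p]}^2$. The couplings are $\kappa=-1,\frac32,\frac12$ for $H_{[3]},F_{[2]},F_{[4]}$. An electric four-form is described by its dual $F_{[6]}$, with $\kappa=-\frac12$. The Einstein and dilaton equations are
\begin{align}\label{eom10}
R_{MN}&=\frac12\partial_M\phi\,\partial_N\phi+\sum_F\frac{e^{\kappa\phi}}{2\,p!}\Big(p\,F_{M\cdots}F_N{}^{\cdots}-\frac{p-1}{8}g_{MN}F^2\Big),\nonumber\\
\Box\phi&=\sum_F\frac{\kappa\, e^{\kappa\phi}}{2\,p!}F^2 .
\end{align}
We take $\phi=\phi(t)$ and
\begin{equation}\label{ansatz}
ds^2=-dt^2+\sum_{j=1}^{r}e^{2\alpha_j(t)}(dx^j)^2+\sum_{m=1}^{9-r}e^{2\beta_m(t)+2\lambda_m\cdot x}(dy^m)^2 ,
\end{equation}
where the constant vectors $\lambda_m\in\mathbb R^r$ obey
\begin{equation}\label{lam}
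\sum_m\lambda_m=0,\qquad \sum_m\lambda_m^j\lambda_m^l=\delta^{jl},\qquad \sum_m\lambda_m\beta_m(t)=0 .
\end{equation}
The large directions are $x^1,x^2,x^3$. The $y^m$ are coordinates on a torus $\mathbb R^{9-r}/\Lambda$. For every $d\in\mathbb R^r$ the map
\begin{equation}\label{Td}
T_d:\ (x,y^m)\mapsto(x+d,\ e^{-\lambda_m\cdot d}y^m)
\end{equation}
preserves \eqref{ansatz}. We will choose $\Lambda$ so that $T_d$ preserves it for all $d$ in a full lattice of $\mathbb R^r$. Up to diffeomorphisms, the shape of the internal space then stays in a compact set as $x$ varies. Its volume is independent of $x$ by \eqref{lam}.

{\it Model I} has $r=4$. Let $\Lambda\subset\mathbb R^5$ be the ring of integers of the totally real quintic field $\mathbb Q(\cos\frac{2\pi}{11})$, embedded by its five real embeddings. Squares of units act on $\Lambda$ by positive diagonal matrices. By Dirichlet's unit theorem their logarithms form a full lattice in the hyperplane of $\mathbb R^5$ on which the coordinates sum to zero. Choose the $\lambda_m$ so that $x\mapsto(\lambda_m\cdot x)$ is an isometry onto this hyperplane and sends some $d\neq0$ on the $x^4$ axis to a lattice vector. The quotient by this $T_d$ makes $(x^4,y^m)$ a compact six dimensional solvmanifold, which replaces the hyperbolic space of \cite{NR}. We set
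\begin{equation}\label{modelI}
\beta_1=\dots=\beta_5,\qquad F_{[6]}=Q\,dy^{12345}\wedge dx^4,\qquad Q\ne0,
\end{equation}
where $dy^{12}=dy^1\wedge dy^2$ and so on. We also write $y^6=x^4$ and $\beta_6=\alpha_4$.

{\it Model II} has $r=3$ and
\begin{gather}
(\lambda^1_m)=\tfrac{1}{\sqrt{12}}(1,1,-1,-1,-2,2),\nonumber\\
(\lambda^2_m)=\tfrac12(1,-1,1,-1,0,0),\qquad
(\lambda^3_m)=\tfrac12(1,-1,-1,1,0,0).\label{lamII}
\end{gather}
We set $\beta_1=\dots=\beta_4$, $\beta_5=\beta_6$ and
\begin{equation}\label{modelII}
H_{[3]}=h\,(dy^{125}+dy^{346}),\qquad F_{[2]}=f\,dy^{56},\qquad F_{[4]}=g\,dy^{1234},
\end{equation}
with $f,g,h\ne0$. The lattice $\Lambda$ consists of the points
\[
(k_1+k_2\sqrt3,\ k_1-k_2\sqrt3,\ \bar k_1+\bar k_2\sqrt3,\ \bar k_1-\bar k_2\sqrt3,\ k_3,\ \bar k_3),\qquad k_i\in\mathbb Z[\sqrt2],
\]
where the bar sends $\sqrt2$ to $-\sqrt2$. Multiply the pair $(k_1+k_2\sqrt3,\,k_3)$ by one of the pairs of units
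\[
\big(3+2\sqrt2,\ (3+2\sqrt2)^{-2}\big),\qquad (2+\sqrt3,\ 1),\qquad(5+2\sqrt6,\ 1).
\]
This gives three diagonal automorphisms of $\Lambda$ whose logarithms are proportional to the three vectors \eqref{lamII}. The configuration is therefore periodic in each $x^i$. On three lattice vectors, $dy^{125}+dy^{346}$ equals $-2\sqrt3(\Delta+\bar\Delta)$, where $\Delta\in\mathbb Z[\sqrt2]$ is the determinant of their $k$'s. Its periods thus lie in $4\sqrt3\,\mathbb Z$. The forms $dy^{56}$ and $dy^{1234}$ are volume forms of the factors of $T^6=T^4\times T^2$. Flux quantization therefore only restricts $f,g,h$ to integer multiples of fixed units.

We now check the field equations. Every flux component has the form $f_Jdy^J$ with $f_J$ constant, and the vectors $\lambda_m$ of its torus legs sum to zero. Its Hodge dual is then a function of $t$ times a coordinate form containing $dt$. Hence $dF=0$ and $d(e^{\kappa\phi}{*F})=0$ for each flux. The remaining terms in the type IIA Bianchi identities and form equations are multiples of
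\[
H_{[3]}\wedge F_{[2]},\quad H_{[3]}\wedge F_{[4]},\quad H_{[3]}\wedge *F_{[4]},\quad F_{[2]}\wedge *F_{[4]},\quad F_{[4]}\wedge F_{[4]} .
\]
In model I only the last could be present, and it vanishes since $F_{[4]}\propto dt\wedge dx^{123}$. In model II we have $*F_{[4]}\propto dt\wedge dx^{123}\wedge dy^{56}$, so each product contains a repeated differential. No branes or orientifolds are needed. The stress tensor is diagonal, because the two components of $H_{[3]}$ have no common leg.

The off-diagonal Ricci components of \eqref{ansatz} that could be non-zero are
\[
R_{tj}=-\sum_m\lambda^j_m\,\partial_t(\beta_m-\alpha_j),\qquad R_{jl}=-\sum_m\lambda_m^j\lambda_m^l\quad(j\neq l),
\]
and both vanish by \eqref{lam}. In an orthonormal frame, the Ricci tensor of a slice of constant $t$ is $-e^{-2\alpha_j}$ along $x^j$ and zero along the torus. To each flux component with $p$ legs assign the density
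\[
\rho_J=\tfrac12f_J^2\exp\Big(\kappa\phi-2\sum_{m\in J}\beta_m\Big).
\]
Count each direction $x^j$ as one further term, with $J=\{x^j\}$, $p=1$, $\kappa=0$ and $\rho_J=e^{-2\alpha_j}$. Let $\ell_M$ denote the nine logarithmic scale factors and let $\Theta=\sum_M\partial_t\ell_M$. Then \eqref{eom10} is equivalent to
\begin{gather}
(\partial_t^2+\Theta\partial_t)\ell_M=\sum_J\rho_J\Big(\delta_{M\in J}-\frac{p_J-1}{8}\Big),\qquad
(\partial_t^2+\Theta\partial_t)\phi=-\sum_J\kappa_J\rho_J,\nonumber\\
\Theta^2-\sum_M(\partial_t\ell_M)^2=\frac12(\partial_t\phi)^2+\sum_J\rho_J .\label{ode10}
\end{gather}
These equations preserve the equalities imposed on the $\beta_m$, which in turn imply the last condition in \eqref{lam}. Each solution of \eqref{ode10} obeying those equalities is therefore an exact solution of type IIA supergravity.

\vspace{.5cm}

\noindent{\it 3. Compactification and eternal acceleration} : Let $b=\sum_{m=1}^6\beta_m$, so that the internal volume is proportional to $e^b$. The four dimensional Einstein frame metric is
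\begin{equation}\label{4d}
ds_{4E}^2=-d\eta^2+\sum_{i=1}^3a_i^2(dx^i)^2,\qquad d\eta=e^{b/2}dt,\qquad a_i=e^{\alpha_i+b/2}.
\end{equation}
Its spatial sections are flat. From now on a dot means $d/d\eta$, and $H_i=\dot a_i/a_i$, $H=\frac13\sum H_i$. We give the scalars $\Phi=(\beta_m,\phi)$ the Euclidean metric
\[
|d\Phi|^2=\sum_m d\beta_m^2+\tfrac12db^2+\tfrac12d\phi^2 .
\]
Each internal term $J$ contributes a potential $V_J=\frac12e^{-b}\rho_J\propto e^{-\gamma_J\cdot\Phi}$. The vector $\gamma_J$ has components $2\delta_{m\in J}-\frac14(p-1)$ along $\beta_m$ and $-2\kappa$ along $\phi$, so that
\begin{equation}\label{gram}
\gamma_J\cdot\gamma_{J'}=2+4|J\cap J'|-\tfrac12(p-1)(p'-1)+2\kappa\kappa' .
\end{equation}
Since $\partial_t^2+\Theta\partial_t=e^b(\partial_\eta^2+3H\partial_\eta)$, the equations \eqref{ode10} become, with $V=\sum V_J$,
\begin{gather}
\dot H_i+3HH_i=V+a_i^{-2},\qquad \ddot\Phi+3H\dot\Phi=\sum_JV_J\gamma_J,\nonumber\\
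9H^2-\sum_iH_i^2=|\dot\Phi|^2+2V+\sum_ia_i^{-2}.\label{ode4}
\end{gather}
The last equation shows that $H$ never vanishes. We call a solution expanding if $H>0$.

In both models $\Phi$ moves in a three dimensional space. In model I we label the potentials $V_1$ (the twist along $x^4$) and $V_2$ (the flux). In model II the two components of $H_{[3]}$ give equal potentials, which we merge into $V_1$ with the averaged exponent vector. The potentials of $F_{[2]}$ and $F_{[4]}$ are $V_2$ and $V_3$. The Gram matrices $G_{ab}=\gamma_a\cdot\gamma_b$ follow from \eqref{gram}. We list them with weights $\nu_a$ of unit sum satisfying $\sum_bG_{ab}\nu_b=\gamma^2$ for all $a$:
\begin{align}
\text{I}:&\quad G=\begin{pmatrix}6&6\\6&14\end{pmatrix},&&\nu=(1,0),&&\gamma^2=6,\nonumber\\
\text{II}:&\quad G=\begin{pmatrix}8&2&6\\2&14&2\\6&2&14\end{pmatrix},&&\nu=\tfrac1{22}(12,7,3),&&\gamma^2=\tfrac{64}{11}.\label{G}
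\end{align}
Thus $\gamma_*=\sum\nu_a\gamma_a$ has length $\gamma$, the vectors $c_a=\gamma_a-\gamma_*$ are orthogonal to it, and $\sum\nu_ac_a=0$. This is the usual decomposition of a multi-exponential potential \cite{STT,MT2}. Let $\psi$ be the component of $\Phi$ along $\gamma_*$, and let $\chi\in\mathbb R^2$ be the orthogonal part.

Put $a=(a_1a_2a_3)^{1/3}$ and $N=\ln a$, and denote $d/dN$ by a prime. Define
\[
\sigma_i=\frac{H_i}{H}-1,\qquad u=\psi',\qquad w=\chi',\qquad U_a=\frac{V_a}{H^2},\qquad z_i=\frac1{a_i^2H^2},
\]
together with $U=\sum U_a$ and $z=\frac13\sum z_i$. Then $\sum\sigma_i=0$, and \eqref{ode4} reads
\begin{gather}
\sigma_i'=(q-2)\sigma_i+z_i-z,\qquad z_i'=2(q-\sigma_i)z_i,\qquad u'=(q-2)u+\gamma U,\label{sysX}\\
w'=(q-2)w+\sum_aU_ac_a,\qquad U_a'=(2q+2-\gamma u-c_a\cdot w)U_a,\label{sysW}\\
|\sigma|^2+u^2+|w|^2+2U+3z=6 .\label{con}
\end{gather}
Here $q=-1-H'/H$ is the mean deceleration parameter,
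\begin{equation}\label{q}
q=2-U-z=\tfrac12\big(|\sigma|^2+u^2+|w|^2+z\big)-1 .
\end{equation}
The set defined by \eqref{con} and $U_a,z_i\geq0$ is compact and invariant, so solutions exist for all real $N$. Since the $\gamma_a$ are linearly independent, every orbit with $U_a,z_i>0$ comes from a solution of \eqref{ode4}. From $\dot a_i=(1+\sigma_i)z_i^{-1/2}$ we get the acceleration of the $i$-th direction,
\begin{equation}\label{acc}
\cA_i\equiv\frac{\ddot a_i}{a_iH^2}=\sigma_i'-(1+\sigma_i)\frac{z_i'}{2z_i}=-q+z_i-z-\sigma_i+\sigma_i^2 .
\end{equation}

We first show that in both models every expanding solution tends, as $N\to\infty$, to the point
\begin{equation}\label{fp}
\sigma=w=0,\qquad u=u_*\equiv\frac2\gamma,\qquad U_a=\nu_au_*^2,\qquad z_i=z_*\equiv2-u_*^2 .
\end{equation}
Here $z_*=4/3$ in model I and $z_*=21/16$ in model II. This point is the counterpart of the curvature scaling point of open universes \cite{ATW}. We use a monotone function of the type described in \cite{HU}. Let $D=6-u_*u$, which lies between positive constants by \eqref{con}, and set
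\[
L=\ln D-\frac\theta6\sum_i\ln z_i-\frac{1-\theta}{2}\sum_a\nu_a\ln U_a,\qquad \theta=\frac{6-3u_*^2}{6-u_*^2}\in(0,1).
\]
From \eqref{sysX} and \eqref{q} we have $D'=(q-2)D+2(2U+3z)$. Hence
\begin{equation}\label{Lp}
L'=\frac{2(2U+3z)}{D}-\frac{2D}{6-u_*^2}=-\frac2D\left[\frac{6(u-u_*)^2}{6-u_*^2}+|\sigma|^2+|w|^2\right].
\end{equation}
The function $L$ is bounded below because $z_i$ and $U_a$ are bounded above. So $\sigma$, $w$ and $u-u_*$ are square integrable at $+\infty$. Their first and second derivatives are bounded, and therefore they and their first derivatives tend to zero. The equations now give
\[
z_i-z\to0,\qquad \gamma U-u_*(U+z)\to0,\qquad 2U+3z\to6-u_*^2,\qquad \sum_aU_ac_a\to0 .
\]
The first three relations force $U\to u_*^2$ and $z_i\to z_*$. The last gives $\sum U_a\gamma_a\to u_*^2\gamma_*$, so $U_a\to\nu_au_*^2$ by linear independence. This proves the claim. In particular $q\to0$, the range of $\eta$ is unbounded, and
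\begin{equation}\label{coast}
\dot a_i\to z_*^{-1/2},\qquad N=\ln\eta+O(1).
\end{equation}

The acceleration vanishes at \eqref{fp}, so its sign depends on how this point is approached. Let $X$ collect the six independent deviations
\[
\sigma_i,\qquad \zeta_i=z_i-z,\qquad \delta=z-z_*,\qquad q_0=u_*(u-u_*)+\tfrac12\delta .
\]
By \eqref{q}, the other variables enter \eqref{sysX} only through $|w|^2$, and $q=q_0+\frac12|w|^2+O(|X|^2)$. Up to terms $O(|X|^2+|X||w|^2)$ we find
\begin{equation}\label{lin}
\sigma_i'=-2\sigma_i+\zeta_i,\qquad \zeta_i'=-2z_*\sigma_i,\qquad q_0'=-2q_0-\delta,\qquad \delta'=2z_*q_0+z_*|w|^2 .
\end{equation}
The matrix $K$ of the homogeneous part consists of three $2\times2$ blocks, each with eigenvalues $-1\pm i\sqrt{2z_*-1}$. Hence
\begin{equation}\label{K}
\|e^{Kn}\|\le Ce^{-n}\qquad(n\ge0).
\end{equation}
These modes are the spiral mentioned in the introduction. They compete with the source $|w|^2$, which we now analyse in each model.

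\medskip
{\it Model I.} Write $Y=U_2=\varrho^2$, eliminate $U_1$ by \eqref{con}, and use $(X,w,\varrho)$ as coordinates. Since $c_1=0$, the equations \eqref{sysW} are
\[
w'=(q-2)w+\varrho^2c_2,\qquad \varrho'=\tfrac12(2q+2-\gamma u-c_2\cdot w)\varrho,\qquad |c_2|^2=8 .
\]
The linearization at \eqref{fp} has one zero eigenvalue, along $\varrho$. All the others have negative real part. In this situation the centre manifold theorem \cite{Carr} gives three facts.
\begin{enumerate}
\item[(a)] There is a locally invariant curve tangent to the $\varrho$ axis, of any prescribed finite smoothness.
\item[(b)] A trial curve tangent to that axis which is invariant up to errors $O(\varrho^k)$ agrees with it up to $O(\varrho^k)$.
\item[(c)] If the fixed point is stable on the curve, every nearby solution differs from a solution on the curve by an exponentially decaying term.
\end{enumerate}
Take the trial curve
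\begin{equation}\label{cm}
\sigma=0,\qquad z_i=z_*+2Y^2,\qquad u=u_*-\gamma Y^2,\qquad w=\big(\tfrac12Y+Y^2\big)c_2 .
\end{equation}
On it $|w|^2=2Y^2+O(Y^3)$, so $q=O(Y^3)$ and
\begin{equation}\label{Y}
Y'=-4Y^2+O(Y^3).
\end{equation}
Both sides of each equation in \eqref{sysX} are then $O(Y^3)$, and both sides of the $w$ equation equal $-2Y^2c_2+O(Y^3)$. By (b), the centre manifold is \eqref{cm} up to $O(Y^3)$, and \eqref{Y} holds on it. The fixed point is thus stable on the curve, and every non-constant solution there has $Y\sim1/(4N)$.

We take the curve to be $C^7$, so that its expansion may be differentiated. This gives $\sigma_i'=O(Y^4)$ and $z_i'=-16Y^3+O(Y^4)$. By \eqref{acc},
\begin{equation}\label{accI}
\cA_i=\frac{8}{z_*}Y^3+O(Y^4)=\frac{3+o(1)}{32N^3}.
\end{equation}

Now consider any expanding solution. It converges to \eqref{fp}, so by (c) it is exponentially close to a solution on the curve. That solution is not the constant one, because $Y>0$ and $Y'/Y\to0$ rule out exponential decay of $Y$. Hence \eqref{accI} holds for every expanding solution. Together with \eqref{coast} this proves \eqref{main}.

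\medskip
{\it Model II.} The ratios $U_a/U$ depend only on $\chi$. Shift $\chi$ so that they equal $\nu_a$ at $\chi=0$. To linear order \eqref{sysW} becomes
\[
\chi''+2\chi'+M\chi=0,\qquad M=u_*^2\sum_a\nu_a\,c_ac_a^T .
\]
Because $\sum\nu_ac_a=0$, the operator $u_*^2\sum\nu_a\gamma_a\gamma_a^T$ acts as $4$ along $\gamma_*$ and as $M$ on the orthogonal plane. It has the same eigenvalues as $\frac1{32}\,{\rm diag}(12,7,3)\,G$. The latter matrix has eigenvectors $(12,7,3)$, $(1,0,-1)$ and $(4,-5,1)$, with eigenvalues $4$, $\frac34$ and $\frac{21}8$. The four growth rates in the $(\chi,w)$ sector are therefore
\begin{equation}\label{rates}
-\tfrac12,\qquad-\tfrac32,\qquad-1\pm i\sqrt{13/8}.
\end{equation}

The slowest mode gives $|w|^2\propto e^{-N}$, which decays at the same rate as the spiral. For such a source, \eqref{lin} has the particular solution $X=|w|^2X_0$ given by
\begin{equation}\label{X0}
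\sigma_i=\zeta_i=0,\qquad \delta=-q_0=\frac{z_*}{2z_*-1}|w|^2=\frac{21}{26}|w|^2 .
\end{equation}
It has $q=-\frac4{13}|w|^2<0$ to leading order. We show that it dominates on an open set of exact solutions.

Let $Z=(X,\chi,w)$. Let $E$ be the eigenvector of the linearization with rate $-\frac12$, normalized so that its $w$ component has unit length. Its $X$ component is zero. Fix any $N_0$, put $n=N-N_0$, and for small $\epsilon>0$ consider the open ball of initial data
\begin{equation}\label{ball}
\big|Z(N_0)-\epsilon E-\epsilon^2(X_0,0,0)\big|<\epsilon^3 .
\end{equation}
All estimates below are uniform in $n\ge0$ and in $\epsilon$.

The linear flow is $O(e^{-n/2})$, so variation of constants gives $Z=O(\epsilon e^{-n/2})$. The nonlinear terms are then $O(\epsilon^2e^{-n})$. On the invariant complement of $E$ the linear flow is $O(e^{-3n/4})$ and the data are $O(\epsilon^2)$. A second use of variation of constants gives
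\[
Z=\hat\epsilon\,e^{-n/2}E+O(\epsilon^2e^{-3n/4})
\]
for a constant $\hat\epsilon=\epsilon+O(\epsilon^2)$. It follows that
\[
X=O(\epsilon^2e^{-3n/4}),\qquad |w|^2=\hat\epsilon^2e^{-n}+O(\epsilon^3e^{-5n/4}).
\]
By \eqref{lin}, the difference $\Xi=X-\hat\epsilon^2e^{-n}X_0$ obeys
\[
\Xi'=K\Xi+O(\epsilon^3e^{-5n/4}),\qquad\Xi(N_0)=O(\epsilon^3).
\]
Then \eqref{K} gives $\Xi=O(\epsilon^3e^{-n})$. Substituting in \eqref{acc}, we obtain
\begin{equation}\label{accII}
\cA_i=\frac4{13}\,\epsilon^2e^{-n}\,\big(1+O(\epsilon)\big)>0\qquad\text{for all }n\geq0,\quad i=1,2,3,
\end{equation}
once $\epsilon$ is small enough.

These solutions enter the regime where supergravity is reliable. Convergence to \eqref{fp} is exponential in $N$, and $\Phi'\to\frac12u_*^2\sum\nu_a\gamma_a$. In components this is $(\beta_1',\beta_5',\phi')\to(\frac18,\frac14,0)$. At late times, therefore, $e^b\propto\eta$, $t\propto\eta^{1/2}$ and
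\begin{equation}\label{late}
e^{\alpha_i}\propto t,\qquad e^{\beta_1}\propto t^{1/4},\qquad e^{\beta_5}\propto t^{1/2}.
\end{equation}
As a check, these powers solve \eqref{ode10} exactly with constant dilaton and
\[
t^2\,(e^{-2\alpha_i},\ \rho_{125},\ \rho_{346},\ \rho_{56},\ \rho_{1234})=\tfrac14(21,\ 6,\ 6,\ 7,\ 3).
\]
The ten dimensional curvature falls as $t^{-2}$. The ratio $V_2V_3/V_1^2=f^2g^2e^{4\phi}/(4h^4)$ tends to $\nu_2\nu_3/\nu_1^2=7/48$, so
\begin{equation}\label{gs}
e^{4\phi}\to\frac{7h^4}{12f^2g^2}.
\end{equation}
No tadpole condition bounds $f$ or $g$, and the limiting coupling can be made as small as we like. Finally, the largest Kaluza--Klein length in the frame \eqref{4d} is of order $e^{\beta_5+b/2}\propto\eta^{3/4}$, uniformly in $x$ by periodicity. Its ratio to $H^{-1}\sim\eta$ falls as $\eta^{-1/4}$.

\vspace{.5cm}

\noindent{\it 4. Compactification and the Kasner-like beginning} : We now follow the same solutions into the past. We call a solution Kasner-like if $\eta$ has a finite initial value, taken to be $0$, and if $\eta H_i\to p_i$ and $\eta\dot\Phi\to v$ as $\eta\to0$, with
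\begin{equation}\label{kasner}
\sum_ip_i=1,\qquad\sum_ip_i^2=1-|v|^2 .
\end{equation}
These are the relations of \cite{NR}, with one more scalar. By \eqref{ode4} each $a^3H_i$ is increasing. A Kasner-like solution with all $p_i>0$ therefore expands in all three directions throughout its history.

There is a simple criterion. The function $P=a^3H$ satisfies $P'=(U+z)P$. {\it If $P$ stays bounded away from zero as $N\to-\infty$, the solution is Kasner-like.} Indeed, $U+z$ is then integrable at $-\infty$. The derivatives of $\sigma,u,w$ are $O(U+z)$, so these variables converge. By \eqref{con}, $2U+3z$ converges too, and its limit is zero since it is integrable. Thus $q\to2$, the initial time is finite, and $\eta H\to\frac13$. The limits $p_i=\frac13\lim(1+\sigma_i)$ and $v=\frac13\lim\Phi'$ satisfy \eqref{kasner} by \eqref{con}.

\medskip
{\it Model I.} There is a unit vector $e$ in the scalar space orthogonal to both $\gamma_1$ and $\gamma_2$, and $P\,e\cdot w$ is conserved. Since $|w|\le\sqrt6$, the criterion holds whenever $e\cdot w\neq0$. All solutions outside this hypersurface are Kasner-like.

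Next let $p_i$ be given with $\sum p_i=1$ and $\sum p_i^2<1$. Every positive triple of unit sum qualifies. Consider the point
\[
U_a=z_i=0,\qquad\sigma_i=3p_i-1,\qquad w=0,\qquad u=-\sqrt{6-|\sigma|^2}.
\]
It lies on the four dimensional sphere of fixed points $U_a=z_i=0$ in the nine dimensional surface \eqref{con}. The five eigenvalues transverse to this sphere are $6(1-p_i)$ for $z_i$ and $6-\gamma u$ for each $U_a$. All are positive. The unstable manifold of the point is thus five dimensional and transverse to the sphere, so $(U_a,z_i)$ are local coordinates on it. In particular it contains orbits with all $U_a,z_i>0$. Along them $U$ and $z$ decay exponentially into the past, and the criterion gives a Kasner-like solution with the prescribed exponents. This completes the proof of (I).

\medskip
{\it Model II.} Here no scalar is free, and we need Kasner-like solutions inside the particular ball \eqref{ball}. Let $\Pi=P(\gamma-u)$. From \eqref{sysX} and \eqref{con},
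\begin{equation}\label{Pi}
\Pi'=\gamma Pz,\qquad(P\sigma_i)'=P(z_i-z),\qquad Pz_i=\sqrt{z_i}\,\frac{a^3}{a_i}\le\sqrt6\,\frac{a^3}{a_i},\qquad|\Pi|\le5P .
\end{equation}
For an isotropic solution, $a_i=a$, it follows that $\Pi=\Pi_0+O(e^{2N})$ as $N\to-\infty$, with a universal constant in the error. We claim that $\Pi_0\neq0$ for almost every isotropic solution.

With $N$ as time and $\pi=P\Phi'$ as momentum, the isotropic equations are Hamiltonian. The Hamiltonian is
\begin{equation}\label{ham}
6P=\big(6|\pi|^2+12e^{6N}V(\Phi)+18e^{4N}\big)^{1/2}.
\end{equation}
The flow therefore preserves the volume $d^3\Phi\,d^3\pi$. Take a bounded set of data at $N_0$, all with $\Pi_0=0$, and evolve it to a large negative $N$. Then $|\Phi|=O(|N|)$, because $|\Phi'|\le\sqrt6$. Both $P$ and $\pi$ stay bounded, because $P$ decreases into the past. Also $\gamma P-\pi_\psi=\Pi=O(e^{2N})$. At fixed $\Phi$ and $\pi_\psi$, equation \eqref{ham} then confines $|\pi_\chi|^2$ to an interval of length $O(e^{2N})$. So $\pi_\chi\in\mathbb R^2$ lies in a set of area $O(e^{2N})$. The volume of the evolved set is $O(|N|^3e^{2N})$, which tends to zero. The original set has volume zero, as claimed.

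The ball \eqref{ball} has an isotropic centre, so it contains an open set of isotropic data. Choose one such solution with $\Pi_0\ne0$. We show that all nearby solutions, isotropic or not, are Kasner-like with positive exponents.

Fix a large negative $N_1$. By continuous dependence on the data, all sufficiently close solutions satisfy, at $N=N_1$,
\[
a_i\ge a/2,\qquad |P\sigma_i|\le e^{2N_1},\qquad |\Pi-\Pi_0|\le Ce^{2N_1}.
\]
Here and below $C$ denotes numerical constants. Follow such a solution to $N<N_1$ for as long as all $|\sigma_i|\le\frac12$. On this interval $(\ln(a^3/a_i))'=2-\sigma_i\geq\frac32$, so
\[
a^3/a_i\le2e^{2N_1}e^{3(N-N_1)/2}.
\]
By \eqref{Pi}, $\Pi$ and $P\sigma_i$ change by at most $Ce^{2N_1}$. If $N_1$ was chosen negative enough, we get
\[
P\ge\frac{|\Pi_0|}{10},\qquad|\sigma_i|\le\frac{Ce^{2N_1}}{|\Pi_0|}\le\frac14 .
\]
The value $|\sigma_i|=\frac12$ is therefore never reached, and these bounds hold for all $N\le N_1$. By the criterion the solution is Kasner-like, with $p_i\ge\frac14$. We have found a non-empty open subset of \eqref{ball} with this property, which completes the proof of (II).

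\vspace{.5cm}

\noindent{\it 5. Conclusion} : We have shown that a spatially flat compactification of type IIA supergravity can begin with three positive Kasner exponents and end by accelerating forever in all three directions. With the field content of \cite{NR}, and a twisted solvmanifold in place of the hyperbolic space, every expanding solution of the ansatz accelerates forever. On a twisted $T^6$ with three fluxes, an open set of solutions does so at weak coupling and with scale separation. Eternal acceleration in supergravity thus needs neither an open universe nor an exponent $\gamma^2\le8/3$.

The results have definite limits. The shape of the internal space depends on the large coordinates, although the four dimensional metric and stress tensor are homogeneous. The solutions therefore lie outside the ansatz of \cite{Ton}, and we do not decide whether flat eternal acceleration is possible without such dependence. As in the open models, the acceleration is weak: by \eqref{coast} the velocities $\dot a_i$ stay bounded and there is no event horizon, in agreement with the conjecture of \cite{ATW}. Supergravity cannot be trusted arbitrarily near the big bang. In model I the dilaton also grows slowly at late times, with $\phi'\sim1/(8N)$ by \eqref{cm}, so the far future calls for the eleven dimensional lift. Finally, ``every solution'' and ``open set'' refer to the families of section 2. Their stability under general ten dimensional perturbations remains to be studied.

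\begin{thebibliography}{99}

\bibitem{nogo} G.~W.~Gibbons, ``Aspects of supergravity theories,'' in {\it Supersymmetry, Supergravity and Related Topics} (World Scientific, 1985); J.~M.~Maldacena and C.~Nunez, ``Supergravity description of field theories on curved manifolds and a no go theorem,'' hep-th/0007018.

\bibitem{TW} P.~K.~Townsend and M.~N.~R.~Wohlfarth, ``Accelerating cosmologies from compactification,'' hep-th/0303097.

\bibitem{Sbrane} N.~Ohta, ``Accelerating cosmologies from S-branes,'' hep-th/0303238; S.~Roy, ``Accelerating cosmologies from M/string theory compactifications,'' hep-th/0304084; R.~Emparan and J.~Garriga, ``A note on accelerating cosmologies from compactifications and S-branes,'' hep-th/0304124.

\bibitem{NR} K.~Nayek and S.~Roy, ``Anisotropic SD2 brane: accelerating cosmology and Kasner-like space-time from compactification,'' arXiv:1701.09158.

\bibitem{Chen} C.-M.~Chen, P.-M.~Ho, I.~P.~Neupane, N.~Ohta and J.~E.~Wang, ``Hyperbolic space cosmologies,'' hep-th/0306291.

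\bibitem{AH} L.~Andersson and J.~M.~Heinzle, ``Eternal acceleration from M-theory,'' hep-th/0602102.

\bibitem{MT1} P.~Marconnet and D.~Tsimpis, ``Universal accelerating cosmologies from 10d supergravity,'' arXiv:2210.10813.

\bibitem{ATW} D.~Andriot, D.~Tsimpis and T.~Wrase, ``Accelerated expansion of an open universe, and string theory realizations,'' arXiv:2309.03938.

\bibitem{MT2} P.~Marconnet and D.~Tsimpis, ``Universal cosmologies,'' arXiv:2505.03449.

\bibitem{ACV} D.~Andriot, N.~Cribiori and T.~Van Riet, ``Scale separation, rolling solutions and entropy bounds,'' arXiv:2504.08634.

\bibitem{RT} J.~G.~Russo and P.~K.~Townsend, ``Late-time cosmic acceleration from compactification,'' arXiv:1811.03660.

\bibitem{Ton} F.~Tonioni, ``No cosmic horizons from a strengthened higher-dimensional strong energy condition,'' arXiv:2610.22506.

\bibitem{SS} J.~Scherk and J.~H.~Schwarz, ``How to get masses from extra dimensions,'' Nucl.\ Phys.\ B {\bf 153}, 61 (1979).

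\bibitem{Kolb} E.~W.~Kolb, ``A coasting cosmology,'' Astrophys.\ J.\ {\bf 344}, 543 (1989).

\bibitem{linear} C.~Armendariz-Picon, ``Creating statistically anisotropic and inhomogeneous perturbations,'' arXiv:0705.1167; Y.~Bardoux, M.~M.~Caldarelli and C.~Charmousis, ``Shaping black holes with free fields,'' arXiv:1202.4458.

\bibitem{STT} G.~Shiu, F.~Tonioni and H.~V.~Tran, ``Late-time attractors and cosmic acceleration,'' arXiv:2306.07327.

\bibitem{HU} J.~M.~Heinzle and C.~Uggla, ``Monotonic functions in Bianchi models: why they exist and how to find them,'' arXiv:0907.0653.

\bibitem{Carr} J.~Carr, {\it Applications of Centre Manifold Theory} (Springer, 1981), chapters 1 and 2.

\end{thebibliography}
\end{document}
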